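# Absence of thermalization in a long-range bath: all times in the Vlasov limit and algebraic times at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a small Hamiltonian Mean Field system in long-range contact with a large, stable, magnetized bath. In the Vlasov limit we prove that the energy of a system particle changes on average by $O(\epsilon)$, uniformly for all times, where $\epsilon$ is the mass fraction of the system. The uncoupled-pendulum prediction for the kinetic temperature therefore holds indefinitely, as a time average. For $N$ particles we prove that thermalization cannot occur while $t\ll N^{3/10}$. If the dynamics is perturbed by a noise of amplitude $N^{-K}$, with $K$ as large as one wishes, the bound becomes $N^{3/4}$ up to logarithms. For a thermal bath and at most $\sqrt N$ system particles it becomes $N/(\ln N)^{5/2}$, which is the relaxation time predicted by kinetic theory up to the logarithm. The proofs combine a rigidity property of the bath with a count of the possible histories of the mean field.

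## I. Introduction

Systems with long-range interactions relax in two stages [1,2]. A fast collisionless evolution leads to a quasi-stationary state (QSS), which then drifts towards equilibrium on a time scale that grows with the number $N$ of particles. The first stage is governed by the Vlasov equation. The general theorem behind this description, however, only covers times of order $\ln N$ [3].

A short-range reservoir eventually brings such a system to equilibrium [4]. De Buyl *et al.* [5] found a different behavior when the reservoir is itself a large long-range system in a QSS. In their simulations of the Hamiltonian Mean Field (HMF) model [6], the small system settles in a *canonical QSS* whose temperature differs from that of the bath, and a hot system gets hotter. They explained this at leading order in the mass fraction $\epsilon$, where the system reduces to uncoupled pendula (see also [7]). Two questions remain. The neglected force is of order $\epsilon$, so it could destroy the canonical QSS after a time $1/\epsilon$. Moreover, the expansion gives no lifetime at finite $N$.

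The available rigorous results do not settle these questions. In the Vlasov limit, Lemou, Luz and Méhats [8] proved the nonlinear stability of magnetized states, a statement about the total distribution. Faou, Rousset and Seetohul [9] described the detailed dynamics near a class of such states for times of order $1/\epsilon$. Their perturbations are smooth, symmetric and supported inside the separatrix, which excludes the homogeneous water-bags of [5].

At finite $N$, Caglioti and Rousset [10] proved lifetimes of order $N^{1/8}$ for a class of stable states. We know of no algebraic bound for magnetized non-thermal states, for which kinetic theory predicts a time of order $N$ [11]. For one particle in a homogeneous Gibbs bath, Duerinckx and Saint-Raymond [12] justified kinetic theory for times $N^r$ with $r<1/18$. Their a priori estimates, which rely on the invariance of the Gibbs measure, exclude relaxation for $t\ll N^{1/2}$. Times of order $N$ have been reached for a truncated hierarchy [13] and for a bath without internal interactions [14].

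Here we answer the first question for all times, and give algebraic lower bounds on the lifetime. We keep the full interaction, allow non-thermal baths, and let the system hold a finite fraction of the particles. The proofs are given in the appendices.

## II. The stable bath and the persistence of the canonical QSS

Let $z=(\theta,p)$, $\mathbf m=(\cos\theta,\sin\theta)$ and $\mathbf m^\perp=(-\sin\theta,\cos\theta)$. Up to a constant, the HMF Hamiltonian is

$$H=\frac12\sum_{i=1}^Np_i^2-\frac N2|\mathbf M|^2,\qquad \mathbf M=\frac1N\sum_i\mathbf m(\theta_i)=M\,\mathbf m(\phi).\tag{1}$$

Every rotator obeys

$$\dot\theta=p,\qquad \dot p=\mathbf M(t)\cdot\mathbf m^\perp(\theta).\tag{2}$$

The initial distribution is $f_0=(1-\epsilon)f_B+\epsilon f_S$, where the bath and system densities $f_B$ and $f_S$ are both normalized to one. In the Vlasov limit, $f_0$ is transported by (2), and $\mathbf M(t)$ is the average of $\mathbf m$ over the transported distribution. Integrals are over $dz=d\theta\,dp$ unless indicated otherwise.

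The bath is a magnetized stationary state,

$$f_B=F(h),\qquad h=\frac{p^2}{2}-M_B\cos\theta,\qquad M_B=\int f_B\cos\theta>0 .\tag{3}$$

We write $\langle\cdot\rangle_h$ for the time average along a pendulum orbit of energy $h$, and make three assumptions throughout.

**(H1)** $F$ is nonnegative, nonincreasing and $C^2$ on $\mathbb R$. For some $a>0$, $F(s)$, $F'(s)$ and $F''(s)$ are $O(e^{-2as})$ as $s\to+\infty$.

**(H2)** The bath is stable:

$$\kappa=\int|F'(h)|\,\big(\cos\theta-\langle\cos\theta\rangle_h\big)^2<1 .\tag{4}$$

**(H3)** $f_S$ is bounded and supported in $\Omega=\{h\le E\}$, and $F'<0$ on $[-M_B,E]$.

Condition (4) is the usual stability criterion [8,15]. It is sharp, since smooth strictly decreasing profiles with $\kappa>1$ are linearly unstable [16]. It holds for the thermal bath $F(s)\propto e^{-s/T}$ at every $T<1/2$ [16]. The assumptions thus cover these baths and the finite-temperature Lynden-Bell states that satisfy (4), each coupled to any water-bag. No symmetry or smoothness of $f_S$ is needed. Constants denoted by $C$ never depend on $t$, $\epsilon$ or $N$.

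The direction $\phi(t)$ of the magnetization may drift, so we use the rotated coordinates $\tilde z=(\theta-\phi(t),p)$. The energy gained by a rotator is

$$\xi(t)=h(\tilde z(t))-h(z(0)).\tag{5}$$

We denote by $\mathbb E_S$ the average over the rotators of the system.

**Theorem 1.** *In the Vlasov limit there are $\epsilon_0>0$ and $C$ such that, for $0<\epsilon\le\epsilon_0$ and all $t\ge0$,*

$$\mathbb E_S|\xi(t)|\le C\epsilon,\qquad |M(t)-M_B|+\int|\tilde f_B(t)-f_B|\le C\epsilon,\tag{6}$$

*where $\tilde f_B(t)$ is the density of the bath in the rotated coordinates.*

The system thus keeps its whole initial energy distribution forever, up to $O(\epsilon)$, however hot or cold the bath is.

The reason is that bath and system are carried by the same area-preserving flow. The system cannot be displaced in energy by $\xi$ without displacing the bath particles at the same points of phase space. A stable bath locally minimizes the energy among its rearrangements, so this costs an energy of order $\xi^2$. The system can supply only $\epsilon|\xi|$, whence $|\xi|\lesssim\epsilon$.

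Appendix A turns this balance into a proof. It builds on the rearrangement and energy–Casimir methods [8,17,18]. The use of stability to control particle trajectories for all times also appears in fluid dynamics [19].

## III. The energy balance between the system and the bath

Define $T_S=\mathbb E_S\,p^2$ and $M_S=\mathbb E_S\cos(\theta-\phi)$. Theorem 1 ties them together at every instant:

$$T_S(t)-T_S(0)=2M_B\,[M_S(t)-M_S(0)]+O(\epsilon).\tag{7}$$

Their time averages are those of uncoupled pendula (Appendix B).

**Theorem 2.** *For every $\eta>0$ there are $L$ and $\epsilon_1>0$ such that, for $\epsilon\le\epsilon_1$, the averages of $T_S$ and $M_S$ over any time interval of length at least $L$ lie within $\eta$ of*

$$T_*=\int\langle p^2\rangle_h\,f_S,\qquad M_*=\int\langle\cos\theta\rangle_h\,f_S .\tag{8}$$

The interval may be arbitrarily late and arbitrarily long. The limits (8) depend on the bath only through $M_B$. For a homogeneous water-bag $|p|\le\Delta p$, rescaling $p$ shows that $T_*/M_B$ is a function of $\Delta p/\sqrt{M_B}$. This establishes the master curve of [5] uniformly in time.

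The heating seen in [5] for a range of parameters occurs for every homogeneous water-bag. Indeed, any probability density $g\le\sup f_S$ satisfies Gardner's inequality [17]

$$\int p^2(g-f_S)=\int(p^2-\Delta p^2)(g-f_S)\ge0,\tag{9}$$

with equality only for $g=f_S$. Taking for $g$ the evolved density gives $T_S(t)\ge T_S(0)$. Taking $g=\langle f_S\rangle_h\ne f_S$ gives $T_*>T_S(0)$.

Equation (7) also fixes the energy flux reported in [5]. There each rotator is assigned half of its interaction energy, so that the system has energy $e_S=(T_S+1-MM_S)/2$ per particle. It follows that

$$e_S(t)-e_S(0)=\tfrac14\,[T_S(t)-T_S(0)]+O(\epsilon).\tag{10}$$

If the system is instead assigned its full potential energy in the field of the bath, its energy per particle is constant up to $O(\epsilon)$. At leading order, the flux from the cold bath to the hot system is therefore just the change in the bath's share of the interaction energy.

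## IV. Beyond the Vlasov limit: the lifetime of the canonical QSS

We now draw $N_S=\epsilon N$ rotators from $f_S$ and $N-N_S$ from $f_B$, all independently. The average $\mathbb E_S$ now includes the average over realizations.

Besides the Hamiltonian dynamics (1), we consider a weakly perturbed one. At each integer time $n\ge1$, every $\theta_i$ and $p_i$ receives an independent kick, uniformly distributed in $[-\sigma,\sigma]$. Here $\sigma=N^{-K}$ for an arbitrary fixed $K\ge3$, on which the constants may depend. The kicks can be viewed as a model of round-off errors. We distinguish three cases.

| Case | Dynamics | Bath and system | $\tau_N$ |
|---|---|---|---|
| (a) | Hamiltonian, $\sigma=0$ | (H1)–(H3) | $N^{3/10}$ |
| (b) | $\sigma=N^{-K}$ | (H1)–(H3) | $N^{3/4}/(\ln N)^{3/2}$ |
| (c) | $\sigma=N^{-K}$ | thermal bath, (H3), $N_S\le\sqrt N$ | $N/(\ln N)^{5/2}$ |

**Theorem 3.** *In each case there are $\delta_0>0$ and $C$ such that the following holds for large $N$. Let $\tau\ge1$ be an integer with*

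$$\delta\equiv\epsilon+(\tau/\tau_N)^{1/6}\le\delta_0 .$$

*Then*

$$\sup_{t\le\tau}\ \mathbb E_S|\xi(t)|\le C\delta.\tag{11}$$

*For each function $A$ with $|A|\le1$ and $|\nabla A|\le1$, with probability at least $1-C/N$,*

$$\sup_{t\le\tau}\Big|\frac1N\sum_iA(\tilde z_i(t))-\int Af_B\Big|\le C\delta .\tag{12}$$

*Theorem 2 holds for intervals contained in $[0,\tau]$, with $\delta$ in place of $\epsilon$.*

Thermalization therefore takes a time at least of order $\tau_N$. Estimate (12) also holds for $N_S=0$, where it bounds from below the lifetime of an isolated magnetized QSS.

The proof (Appendix C) never compares the particles with a solution of the Vlasov equation. It uses the fact that they communicate only through $\mathbf M(t)$. If the history of this field were prescribed, the rotators would be independent. Their distribution would then be close to an area-preserving rearrangement of $f_0$, except with a probability exponentially small in $N$. As long as the number of distinguishable histories is $e^{o(N)}$, this is true for all of them at once, and hence for the one that actually occurs. The rigidity of the bath then applies as in Sec. II.

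If the speeds are at most $P$, specifying the field to $k$ binary digits over a time $\tau$ takes about $\tau Pk^2$ bits. The condition is therefore

$$\tau Pk^2\ll N .\tag{13}$$

Without noise, errors may grow exponentially and we need $k\sim\tau$. With noise, digits far below $\sigma$ are immaterial and $k\sim\ln N$ suffices. We show that $P\lesssim\tau_N^{1/3}$ in general and $P\lesssim\sqrt{\ln N}$ in case (c), which gives the table.

The count of analytic functions goes back to Kolmogorov and Tikhomirov [20]. The union bound over short descriptions is borrowed from statistical learning and adaptive data analysis [21].

## V. Beyond the HMF model: repulsive interactions in any dimension

The conclusions of [5] were argued to extend to other collisionless systems. For plasmas our method confirms this, and no analogue of (H2) is needed.

Consider the Vlasov equation on a $d$-dimensional torus, with an external potential and an even pair potential $v$ whose Fourier coefficients are nonnegative. The Coulomb potential is included. Set

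$$Q(f)=\iint v(x-x')f(z)f(z')\,dz\,dz'\ge0 .$$

Let $f_B=F(h)$ be a stationary state whose total potential is bounded. Assume (H1) and (H3), with $\inf h$ in place of $-M_B$, and $Q(f_S-f_B)<\infty$.

**Theorem 4.** *For small $\epsilon$, every energy-conserving solution carried by a volume-preserving flow satisfies $\mathbb E_S|h(z(t))-h(z(0))|\le C\epsilon$ for all $t\geq0$.*

The proof is at the end of Appendix A.

## VI. Conclusions

The canonical QSS of [5] is permanent in the Vlasov limit at small but finite $\epsilon$, in the sense that each system particle keeps its energy up to a mean error $O(\epsilon)$. At finite $N$ it survives for a time at least of order $N^{3/10}$. With a noise of any polynomially small amplitude the exponent rises to $3/4$, and to $1$ for at most $\sqrt N$ particles in a thermal bath, up to logarithms.

These results have limits. We assume a smooth monotone bath, and have not shown that the violent relaxation of a water-bag produces one. The temperature is controlled through time averages, and we do not prove that its oscillations decay. The lifetimes are lower bounds, and case (c) is nearly optimal only by comparison with kinetic theory. For a single particle in a Gibbs bath, the noiseless time $N^{1/2}$ implied by [12] exceeds that of case (a), but it relies on equilibrium. The main open problem is to reach times of order $N$ without noise.

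## Appendix A: The rigidity of the bath

The following lemma involves no dynamics. It tolerates errors and a cutoff $h_R=\min(h,R)$, so that it also applies at finite $N$. The map $\Phi$ may be random, in which case the integrals include the average over $\Phi$.

**Lemma.** *There are $u_*,\delta_*,C>0$ with the following property. Let $\Phi$ be an area-preserving bijection of the cylinder, let $\zeta\ge e^{-aR}$, and suppose $\delta\equiv\epsilon+\sqrt\zeta\le\delta_*$. Suppose that two numbers $|u|\le u_*$ and $X\ge0$ satisfy*

$$\Big|\int(\cos\theta\circ\Phi)f_0-M_B-u\Big|\le\zeta,\tag{A1}$$

$$X+\int(h_R\circ\Phi-h)f_0\le\frac{u^2}{2}+\zeta .\tag{A2}$$

*Then*

$$|u|+\sqrt X+\int_\Omega|h_R\circ\Phi-h|+\sup_{|c|\le1}\Big|\int(c\circ\Phi-c)f_B\Big|\le C\delta.\tag{A3}$$

*Proof.* Taking $\delta_*$ small makes $R$ as large as needed. Put $x=h_R$, $y=h_R\circ\Phi$ and $f_R=F(x)-F(R)$. Since $f_B-f_R=\min\{F(h),F(R)\}$, (H1) gives

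$$\int(1+R+|h|)(f_B-f_R)\le Ce^{-aR}\le C\zeta .\tag{A4}$$

*The cost of a rearrangement.* For any continuous $\chi$, the function $\chi(h_R)-\chi(R)$ is integrable. Area preservation then gives $\int[\chi(y)-\chi(x)]=0$. For $\psi\in C^1$, we apply this with $\chi=\psi$ and with $\chi'=\psi'F$, and obtain

$$\int[\psi(y)-\psi(x)]f_R=\int dz\int_x^y\psi'(s)\,[F(x)-F(s)]\,ds .$$

Define $B(x,y)=\int_x^y[F(x)-F(s)]\,ds$, the analogue of the available energy density of [18]. It is nonnegative because $F$ is nonincreasing. The last identity yields

$$D\equiv\int(y-x)f_R=\int B(x,y),\qquad \Big|\int[\psi(y)-\psi(x)]f_R\Big|\le D\sup|\psi'| .\tag{A5}$$

By (H3), $F'$ is bounded away from zero on a neighborhood of $[-M_B,E]$. Hence $\min\{|y-x|^2,|y-x|\}\le CB(x,y)$ on $\Omega$. By the Cauchy–Schwarz inequality,

$$\int_\Omega|y-x|\le C(\sqrt D+D).\tag{A6}$$

*The response of an observable.* For bounded $c$, area preservation gives

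$$\int(c\circ\Phi-c)f_R=\int(c\circ\Phi)\,[F(x)-F(y)].$$

For any real $b$ we also have

$$b\,[F(x)-F(y)]=B(x,y)+B(y,y-b)-B(x,y-b).$$

We drop the last term, set $b=\lambda\,c\circ\Phi$ with $|\lambda|\le1$, and integrate over $\{\min(x,y)<R\}$, outside which the left side vanishes. On $\{y<R\}$ we change variables and expand $B(h,h-\lambda c)$ to second order. The remaining set $\{x<R=y\}$ has area $O(\sqrt R)$, and there $B(R,R-b)\le C\lambda^2e^{-2aR}$. Therefore

$$\lambda\int(c\circ\Phi-c)f_R\le D+\frac{\lambda^2}{2}\int|F'(h)|c^2+C\lambda^2(|\lambda|+\zeta),\tag{A7}$$

where $C$ depends on $c$ only through $\sup|c|$.

*Stability.* Let $\mu=\int(\cos\theta\circ\Phi-\cos\theta)f_R$. By (A1) and (A4), $|u-\mu|\le C\delta$. By (H2) and density, we can fix a smooth compactly supported $\psi$ such that $c=\cos\theta-\psi(h)$ has $\kappa_1\equiv\int|F'(h)|c^2<1$. For large $R$ we have $\psi(h)=\psi(h_R)$. Taking $\lambda=\mu$ in (A7), and bounding the contribution of $\psi$ by (A5), we find

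$$\mu^2\Big(1-\frac{\kappa_1}{2}-C|\mu|-C\zeta\Big)\le(1+C|\mu|)\,D .$$

If $u_*$ and $\delta_*$ are small, this implies $\mu^2/2\le(1-\gamma)D$ for a fixed $\gamma>0$. Consequently

$$\frac{u^2}{2}\le(1-\gamma)D+C\delta\sqrt D+C\delta^2 .\tag{A8}$$

*The energy balance.* We split $f_0$ in (A2) into its bath and system parts. Using (A4)–(A6) and the boundedness of $f_S$, we get

$$X+(1-\epsilon)D\le\frac{u^2}{2}+C\zeta+C\epsilon(\sqrt D+D).\tag{A9}$$

With (A8) this reads $X+(\gamma-C\epsilon)D\le C\delta\sqrt D+C\delta^2$. Since $D$ is finite, $X+D\le C\delta^2$. The other terms of (A3) are then bounded by (A8), by (A6), and by (A7) with $\lambda=\pm\delta$ together with (A4). ∎

*Proof of Theorem 1.* Let $\mathbf M_B=(M_B,0)$. The energy per particle of any probability distribution $f$ with magnetization $\mathbf M$ is

$$\int\frac{p^2}{2}f-\frac{|\mathbf M|^2}{2}=\int hf+\frac{M_B^2}{2}-\frac{|\mathbf M-\mathbf M_B|^2}{2}.\tag{A10}$$

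Take $\Phi:z(0)\mapsto\tilde z(t)$ and $u=M(t)-M_B$. The energy is conserved and rotation invariant, so (A10) gives $\int(h\circ\Phi-h)f_0\le u^2/2$. Hence (A1) and (A2) hold with $X=0$, $\zeta=\epsilon^2$ and every large $R$.

By the lemma, $|u(t)|\le u_*$ implies $|u(t)|\le C\epsilon$, which is less than $u_*/2$ for small $\epsilon$. Since $u$ is continuous and $|u(0)|\le2\epsilon$, it never reaches $\pm u_*$. Thus (A3) holds at all times, and (6) follows as $R\to\infty$. ∎

*Proof of Theorem 4.* The energy of a distribution $f$ exceeds that of $f_B$ by $\int h(f-f_B)+\frac12Q(f-f_B)$. Conservation of energy and $Q\ge0$ give, for the flow $\Phi$,

$$\int(h\circ\Phi-h)f_0\le\tfrac12\epsilon^2Q(f_S-f_B).$$

The derivation of (A4)–(A6) holds in any dimension and does not use (H2). As in (A9), we obtain $(1-\epsilon)D\le C\epsilon^2+Ce^{-aR}+C\epsilon(\sqrt D+D)$. Hence $D\le C\epsilon^2$ for large $R$, and (A6) gives the result as $R\to\infty$. ∎

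## Appendix B: On the time-averaged temperature

We derive the conclusion of Theorem 2 from (11) and (12). In the Vlasov limit these hold for all times with $\delta=\epsilon$, by Theorem 1, with integrals in place of sums. At finite $N$ we may discard events of probability $C/N$ when computing $M_S$, since the cosine is bounded. In particular, we may take the mean of $p^2$ over all rotators to be bounded (Appendix C 1).

First, the field varies slowly. The derivative $\dot{\mathbf M}$ is the mean of $p\,\mathbf m^\perp$ over all rotators, and

$$|p-\delta^{-1/2}\tanh(\sqrt\delta\,p)|\le\sqrt\delta\,p^2 .$$

We apply (12) to $\cos\theta$ and to the two components of $\tanh(\sqrt\delta\,p)\,\mathbf m^\perp$, whose averages under $f_B$ vanish. This gives

$$|M-M_B|\le C\delta,\qquad|\dot{\mathbf M}|\le C\sqrt\delta .\tag{B1}$$

Next, write $\bar c(h)=\langle\cos\theta\rangle_h$, which is continuous away from the separatrix $h=M_B$. Given $\eta$, we make three choices in turn.

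1. Choose $r>0$ such that $f_S$ gives mass at most $\eta$ to $\{|h-M_B|<2r\}$.
2. Choose $r'\in(0,r]$ such that $|\bar c(s)-\bar c(s')|\le\eta$ whenever $s\le E$, $|s-M_B|\ge2r$ and $|s-s'|\le r'$.
3. Choose $L\ge1$ such that, on every pendulum orbit with $|h-M_B|\ge r$, the average of $\cos\theta$ over any time at least $L$ is within $\eta$ of $\bar c(h)$. This is possible because these orbits have bounded periods.

Any interval of length at least $L$ splits into blocks of lengths between $L$ and $2L$. Consider a block starting at $t_0$. By (B1), the field stays within $CL\sqrt\delta$ of $M_B\mathbf m(\phi(t_0))$ during the block. By Gronwall's inequality, each rotator stays within $C_L\sqrt\delta$ of a pendulum orbit of energy $h(z(0))+\xi(t_0)$. Kicks of size $\sigma\le\delta$ do not alter these bounds.

By (11), the probability that $|\xi(t_0)|>r'$ is at most $C\delta/r'$. The block average of $M_S$ therefore differs from $M_*$ by at most

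$$4\eta+C_L\sqrt\delta+C\delta/r',$$

which is less than $5\eta$ for small $\delta$. Finally,

$$T_S-T_*=2M_B(M_S-M_*)+2\,\mathbb E_S\,\xi ,$$

so the claim for $T_S$ follows as well, after renaming $\eta$. ∎

## Appendix C: On the lifetime at finite $N$

We prove (11) and (12). Put $q=\tau/\tau_N$, and note that $Nq\ge\ln N$. We call an event *typical* if its probability is at least $1-C/N$. Trajectories are taken to be right-continuous at the kicks.

### 1. The largest speed

Let $\mathcal H=1+H/N$, so that $N^{-1}\sum_ip_i^2\le2\mathcal H$. One round of kicks changes $\mathcal H$ by at most $C\sigma\mathcal H$. Hence

$$|\mathcal H(t)-\mathcal H(0)|\le CN^{-2}\mathcal H(0)\qquad(t\le N).\tag{C1}$$

Initially the variables $p_i^2$ are independent and have exponential tails. With probability at least $1-N^{-2}$, we thus have $\mathcal H(0)\le C$ and $\max_ip_i(0)^2\le C\ln N$.

*Cases (a) and (b).* On this event, both

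$$\dot{\mathbf M}=\frac1N\sum_ip_i\mathbf m_i^\perp\quad\text{and}\quad\ddot{\mathbf M}=\frac1N\sum_i(\dot p_i\mathbf m_i^\perp-p_i^2\mathbf m_i)$$

are bounded between kicks. For a given rotator, define

$$J=\frac{p^3}{3}-p\,\mathbf M\cdot\mathbf m-\dot{\mathbf M}\cdot\mathbf m^\perp .$$

Equation (2) gives $\dot J=-\dot p\,\mathbf M\cdot\mathbf m-\ddot{\mathbf M}\cdot\mathbf m^\perp$, which is bounded. Since $p^2\le CN$, a round of kicks changes $J$ by at most $C\sigma N$. It follows that all speeds remain below $P=C\tau_N^{1/3}$ up to time $\tau_N$.

*Case (c).* Suppose first that $N_S=0$, and put

$$Y(b)=e^{-b^2/2T}\int e^{-(p^2/2-b\cos\theta)/T}.$$

By the canonical solution of the HMF model [1,6], $Y$ attains its maximum over $b\ge0$ at $b=M_B$. The Hubbard–Stratonovich transformation gives

$$\int e^{-H/T}\prod_idz_i=\frac{N}{2\pi T}\int_{\mathbb R^2}Y(|\mathbf b|)^N\,d\mathbf b\le CN\,Y(M_B)^N .$$

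By (A10), $\prod_if_B(z_i)\le Y(M_B)^{-N}e^{-H/T}$. The initial density is therefore at most $CN$ times the Gibbs density.

For given kicks the evolution preserves volume. By (C1), it changes $H$ by at most $1$ on the event $\mathcal H(0)\le C$. The law restricted to this event thus remains bounded by $CN$ times the Gibbs measure, under which the momenta are Gaussian. We take a union bound over rotators and integer times, and use $|\dot p|\le1$ in between. All speeds then remain below $P=C\sqrt{\ln N}$ up to time $N$, except with probability $CN^{-2}$.

Now let $N_S\le\sqrt N$. The exceptional event is invariant under permutations, so we may choose the set $S$ of system labels uniformly at random. The density $\Lambda$ of the initial law relative to $f_B^{\otimes N}$ is then the average over $S$ of $\prod_{i\in S}f_S(z_i)/f_B(z_i)$. Let $1+\alpha=\int f_S^2/f_B$, and let $S'$ be an independent copy of $S$. Under $f_B^{\otimes N}$,

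$$\mathbb E\,\Lambda^2=\mathbb E\,(1+\alpha)^{|S\cap S'|}\le\sum_j\binom{N_S}{j}\Big(\frac{\alpha N_S}{N}\Big)^j\le e^{\alpha}.$$

By the Cauchy–Schwarz inequality, the speed bound is again typical.

In all cases we take $P$ to be an integer. We set $k=\lceil C_1\tau_N\rceil$ in case (a) and $k=\lceil C_1\ln N\rceil$ in cases (b) and (c), with $C_1$ fixed in step 3. The values of $\tau_N$ are such that

$$Pk^2\le CN/\tau_N.\tag{C2}$$

### 2. Counting the histories of the field

Divide time into intervals of length $1/(10P)$, so that kicks occur only at endpoints. Suppose that all speeds are at most $P$ at the left endpoint $t_0$ of an interval. Consider the complex polydisc

$$|\theta_i-\theta_i(t_0)|\le1,\qquad|p_i-p_i(t_0)|\le1 .$$

There the components $p_i$ and $N^{-1}\sum_j\sin(\theta_j-\theta_i)$ of the vector field are bounded by $5P$. By Cauchy's existence theorem, the Hamiltonian solution is holomorphic and stays in the polydisc for $|t-t_0|<1/(5P)$. Both components of $\mathbf M$ are bounded there by $\cosh1<2$.

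In the variable $10P(t-t_0)\in[0,1]$, their Taylor coefficients therefore satisfy $|a_n|\le2^{1-n}$. We keep the terms with $n\le k$ and round each coefficient towards zero to a multiple of $2^{-k}$. The *rounded field* so obtained differs from $\mathbf M$ by at most $\rho=2(k+3)2^{-k}$.

Let $W$ be the set of all piecewise polynomial fields on $[0,\tau)$ with coefficients of this form. It is not random, and its elements are bounded by $6$. Each of the $10P\tau$ intervals carries $2(k+1)$ coefficients, with at most $2^{k+3}$ values each. By (C2),

$$\ln|W|\le C\tau Pk^2\le CNq .\tag{C3}$$

### 3. Reduction to independent rotators

For $w\in W$, let $z_i^w(t)$ start from $z_i(0)$ and obey (2) with $w$ in place of $\mathbf M$, with kicks in cases (b) and (c). For fixed $w$ these rotators are independent. Each is moved by a copy of an area-preserving map $\Phi_t^w$, which is random if there are kicks. We claim that typically there is a $w\in W$ with

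$$\max_i\ \sup_{t\le\tau}|z_i(t)-z_i^w(t)|\le N^{-3}.\tag{C4}$$

In case (a), let $w$ be the rounded field. Gronwall's inequality bounds the distance by $\rho\,e^{C\tau}$ with an absolute constant $C$. This proves (C4) if $C_1$ is large.

In cases (b) and (c), we define an auxiliary process with the same initial data. From its configuration at an integer time $n$, we compute the Hamiltonian solution on $[n,n+1)$ and its rounded field. If a speed exceeds $P$ on that interval, we use the zero field instead. We move all rotators in this field for unit time, and then apply fresh independent kicks. These kicks are the ones used to define every $z_i^w$. The auxiliary process is then exactly $(z_i^w)_i$ for a random $w\in W$.

Suppose that the true and auxiliary configurations coincide at time $n$, and that the speeds stay below $P$ on $[n,n+1)$. Then the two differ by at most $C\rho$ in each coordinate until the next kick. After the kick, their laws are uniform on two cubes of side $2\sigma$ in dimension $2N$, at total variation distance at most $CN\rho/\sigma$. We can therefore couple the kicks so that the configurations coincide again, except with that probability. The total probability of failure is at most $C\tau N\rho/\sigma$. For large $C_1$ this is below $1/N$ and $C\rho\le N^{-3}$, which proves (C4).

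### 4. A law of large numbers for all histories

Set $R=q^{-1/6}$ and $\zeta_1=C_2q^{1/3}$. Consider four functions of an initial point $z$ and a final point $\tilde z$:

$$\cos\tilde\theta,\qquad A(\tilde z),\qquad h_R(\tilde z),\qquad\mathbf 1_\Omega(z)\,|h_R(\tilde z)-h(z)| .$$

For small $q$, each of them, say $G$, has a range of length at most $2R$ and a Lipschitz constant at most $CR$ in $\tilde z$.

Fix $w\in W$, and fix a time $t'\le\tau$ and an angle $\phi'\in[0,2\pi)$ that are both multiples of $N^{-3}$. Let $\Phi$ be $\Phi^w_{t'}$ followed by the rotation through $-\phi'$. The empirical mean of $G$ over the corresponding independent rotators has expectation $\int G(z,\Phi z)f_0$. By Hoeffding's inequality [22], it deviates from this value by more than $\zeta_1$ with probability at most

$$2\exp\big(-N\zeta_1^2/2R^2\big)=2\exp\big(-C_2^2Nq/2\big).$$

There are at most $CN^7|W|$ choices of $(w,t',\phi',G)$. By (C3) and $Nq\ge\ln N$, typically none of these deviations occurs, provided $C_2$ is large.

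Given $t\le\tau$, take $w$ from (C4), the last grid time $t'\le t$, and the grid angle closest to $\phi(t)$. There is no kick in $(t',t]$, so these replacements change $G$ by at most $CRPN^{-3}\le\zeta_1$. Thus, typically, for every $t\le\tau$ there is a map $\Phi$ such that all four functions satisfy

$$\Big|\frac1N\sum_iG(z_i(0),\tilde z_i(t))-\int G(z,\Phi z)f_0\Big|\le2\zeta_1 .\tag{C5}$$

### 5. Application of the lemma

Since $N\zeta_1^2\ge N^{1/3}$, Bernstein's inequality shows that typically

$$\frac1N\sum_ih(z_i(0))\le\int hf_0+\zeta_1,\qquad|\mathbf M(0)-\mathbf M_B|\le2\epsilon+\zeta_1 .$$

Set

$$u=M(t)-M_B,\qquad X=\frac1N\sum_i(h-h_R)(\tilde z_i(t)),\qquad\zeta=4\zeta_1 .$$

Then (A1) follows from (C5). Applying (A10) to the empirical distribution and using (C1), we find

$$X+\frac1N\sum_ih_R(\tilde z_i(t))\le\frac1N\sum_ih(z_i(0))+\frac{u^2}{2}+CN^{-2}.$$

Together with (C5), this gives (A2). For small $q$ we also have $\zeta\ge e^{-aR}$ and $\epsilon+\sqrt\zeta\le C\delta$.

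The function $u(t)$ starts at $O(\delta)$ and is continuous apart from jumps of size at most $\sigma$. As in the proof of Theorem 1, it cannot cross the gap between $C\delta$ and $u_*$. Hence (A3) holds for all $t\le\tau$. Combining it with (C5), we obtain (12) and

$$\frac1N\sum_i\mathbf 1_\Omega(z_i(0))\,|\xi_i(t)|\le C\delta .\tag{C6}$$

The left side of (C6) is always at most $C\mathcal H(0)$, whose second moment is bounded. The atypical event thus contributes at most $CN^{-1/2}\le C\delta$ to its mean, and (C6) also holds in expectation.

It remains to single out a system rotator $j$. Let $\mathbb E'$ denote the expectation in the ensemble where $j$ is drawn from $f_B$ instead. All the above applies to that ensemble, which has $N_S-1$ system rotators. Its bath rotators are exchangeable and number at least $N/2$. By (H3), $f_S\le C\,\mathbf 1_\Omega f_B$. Since the dynamics does not depend on the labels,

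$$\mathbb E|\xi_j(t)|\le C\,\mathbb E'\big[\mathbf 1_\Omega(z_j(0))|\xi_j(t)|\big]\le\frac{2C}{N}\,\mathbb E'\sum_i\mathbf 1_\Omega(z_i(0))|\xi_i(t)|\le C'\delta .$$

This is (11). The last assertion of Theorem 3 follows from Appendix B. ∎

## References

1. A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. **480**, 57 (2009).
2. Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).
3. W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977).
4. F. Baldovin and E. Orlandini, Phys. Rev. Lett. **96**, 240602 (2006).
5. P. de Buyl, G. De Ninno, D. Fanelli, C. Nardini, A. Patelli, F. Piazza and Y. Y. Yamaguchi, Phys. Rev. E **87**, 042110 (2013); arXiv:1211.2528.
6. M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).
7. P. de Buyl, D. Mukamel and S. Ruffo, Phys. Rev. E **84**, 061151 (2011).
8. M. Lemou, A. M. Luz and F. Méhats, Arch. Ration. Mech. Anal. **224**, 353 (2017).
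9. E. Faou, F. Rousset and T. Seetohul, arXiv:2609.16998.
10. E. Caglioti and F. Rousset, Commun. Math. Phys. **277**, 11 (2008); J. Stat. Phys. **129**, 241 (2007).
11. F. P. C. Benetti and B. Marcos, Phys. Rev. E **95**, 022111 (2017).
12. M. Duerinckx and L. Saint-Raymond, Probab. Math. Phys. **2**, 27 (2021); arXiv:1911.10151.
13. M. Duerinckx and C. Le Bihan, arXiv:2511.10778.
14. T. Bodineau and P. Le Bris, arXiv:2602.16440.
15. S. Ogawa, Phys. Rev. E **87**, 062107 (2013).
16. D. Bian, E. Grenier, W. Huang and B. Pausader, arXiv:2612.06658, Theorem 1.1, the discussion following it, and references therein.
17. C. S. Gardner, Phys. Fluids **6**, 839 (1963).
18. D. Holliday and M. E. McIntyre, J. Fluid Mech. **107**, 221 (1981).
19. T. D. Drivas, T. M. Elgindi and I.-J. Jeong, arXiv:2305.09582.
20. A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk **14**(2), 3 (1959).
21. C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth, Adv. Neural Inf. Process. Syst. **28** (2015).
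22. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
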